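\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb N}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\ve{\varepsilon}
\def\cR{\mathcal R}
\def\cD{\mathcal D}
\def\cA{\mathcal A}
\def\cO{\mathcal O}
\def\cF{\mathcal F}
\def\cL{\mathcal L}
\def\ga{\mathfrak a}


\begin{document}

\title{Non-Noetherian rings of definable analytic germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent We study whether the smooth germs at $0 \in \R^n$ that are definable in a polynomially bounded o-minimal structure form a Noetherian ring. This is true for all such structures if and only if $n \le 2$, and the same answer holds for definable analytic germs. In three variables, a counterexample is obtained by adding to the real field the restriction to a cube of one entire function. By adding a suitable dense free algebra of entire functions, we get a ring of definable analytic germs that has infinite Krull dimension and whose radical ideals fail the ascending chain condition.
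\end{abstract}

\section{Introduction}

\quad The aim of this paper is to study a problem of real analytic geometry, namely the Noetherianity of rings of definable germs.

\vskip .15cm

We first fix the terminology; see \cite{vdD,DM2} for background. Let $\cR$ be an expansion of the ordered field of real numbers. Unless otherwise stated, {\it definable} means definable with parameters. The structure $\cR$ is {\it o-minimal} if every definable subset of $\R$ is a finite union of points and intervals. It is {\it polynomially bounded} if every definable function $\R \to \R$ is $O(t^k)$ at $+\infty$ for some $k$. The basic example is $\R_{\rm an}$, the real field with all restricted analytic functions; its reducts inherit both properties. We denote by $\cD_n(\cR)$ the ring of germs at $0 \in \R^n$ of definable $C^\infty$ functions, and by $\cA_n(\cR)$ the subring of its analytic members.

\vskip .15cm

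An o-minimal structure that is not polynomially bounded defines the exponential \cite{Mil1}, and then the flat germ $e^{-1/x^2}$ prevents $\cD_1(\cR)$ from being Noetherian. In 1995, Miller \cite{Mil2} showed that this obstruction is absent in the remaining case.

\begin{theorem} \label{Miller}
If $\cR$ is o-minimal and polynomially bounded, then the Taylor map $\cD_n(\cR) \to \R[[x_1,\dots,x_n]]$ is injective.
\end{theorem}

Thus $\cD_n(\cR)$ is a local domain whose maximal ideal is generated by the coordinates and whose completion is $\R[[x_1,\dots,x_n]]$. The problem, which has accompanied these rings since \cite{Mil2}, is {\it whether they are Noetherian}. It can be posed equally for $\cA_n(\cR)$. The answer is affirmative for the real field (Nash germs) and for $\R_{\rm an}$ (convergent series). But the classical proofs rest on Weierstrass division, which may fail for definable germs \cite{ES}.

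\vskip .15cm

Two earlier contributions are closest to ours. In a preprint of 2017, Elkhadiri \cite{Elk} announces a polynomially bounded structure for which some $\cD_n(\cR)$ is not Noetherian. To our knowledge, no value of $n$ is obtained there, and the approach needs non-analytic quasianalytic functions. Nothing from that preprint is used below. In 2026, Belotto da Silva and Kiro \cite{BK} answered the parallel question for Denjoy--Carleman classes, raised in \cite{Chi,BM}. They found a quasianalytic class whose local rings are non-Noetherian for all $n \ge 2$, and a class whose local ring in two variables is Noetherian. This does not decide our problem, since the ring of definable germs can be larger than the class that generates the structure.

\vskip .15cm

We prove that $\cD_n(\cR)$ and $\cA_n(\cR)$ are always Noetherian for $n \le 2$, and that for $n \ge 3$ they may have infinite Krull dimension, even if $\cR$ is a reduct of $\R_{\rm an}$. The reason is the linear equation
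\begin{equation} \label{main}
(x_2^2+x_3^2)\, q_1 + (x_2^2-x_1^3)\, q_2 = f .
\end{equation}
For most $f$ for which it has an entire solution, no smooth solution near $0$ can be defined from the restriction of $f$ to a real cube.

\vskip .15cm

The statement of Theorem \ref{final}(c) is suggested by the construction by Bernal-Gonz\'alez \cite[Theorem 3.1]{Ber} of a dense free algebra of non-extendable holomorphic functions. There, the generators are given independent orders of growth on a thin test set by means of interpolation, so that in any polynomial expression one monomial, singled out by the lexicographical order, cannot be cancelled. Our test set is the complex cusp $(s^2,s^3,is^3)$, on which all our generators vanish. We show that independent infinitesimal values can nevertheless be interpolated on it without destroying any given relation among definable analytic germs. The lexicographical argument then yields the free algebra. The interpolation step requires new tools, and occupies most of the paper.

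\vskip .15cm

Section 2 collects the notions and the known theorems that we need. The new statements and their proofs are in Section 3.

\section{Definability notions and known results}

\quad Let $H$ be the real Fr\'echet algebra of entire functions on $\C^3$ that are real on $\R^3$. For $\cF \subset H$, we denote by $\R_\cF$ the ordered real field expanded by all partial derivatives (of order $\ge 0$) of the members of $\cF$, restricted to $[-1,1]^3$ and extended by zero. The derivatives enlarge the language, but not the class of definable sets. Since $\R_\cF$ is a reduct of $\R_{\rm an}$, it is o-minimal and polynomially bounded. The following theorem is due to Gabrielov \cite{Gab}.

\begin{theorem} \label{Gabrielov}
The structure $\R_\cF$ is model complete: every formula without parameters is equivalent in $\R_\cF$ to an existential formula without parameters.
\end{theorem}

We shall use some standard facts \cite{vdD,DM2}. If $Z \subset \R^n$ is definable in an o-minimal structure, then its boundary is nowhere dense. Definable choice holds; in particular, a nonempty set defined without parameters contains a point defined without parameters. A function on an open set that is definable in $\R_{\rm an}$ is analytic on a dense open subset. We also need Tamm's theorem, in the parametric form given by van den Dries and Miller \cite{DM1}.

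\begin{theorem} \label{Tamm}
Let $Q(x,u)$ be definable in $\R_{\rm an}$. There is $m \in \N$ such that, for all $(x_0,u)$, the function $Q(\cdot,u)$ is analytic near $x_0$ as soon as it is $C^m$ near $x_0$. The parameter $u$ may be absent.
\end{theorem}

In particular, $\cD_n(\R_\cF) = \cA_n(\R_\cF)$.

\vskip .15cm

Concerning division by a single germ, the next assertion is the case $G(x,y) = g(x)y - f(x)$ of a theorem by Belotto da Silva, Biborski and Bierstone \cite[Theorem 1.1]{BBB}; see also Nowak \cite{Now}.

\begin{theorem} \label{division}
Let $\cR$ be o-minimal and polynomially bounded, and let $f,g \in \cD_n(\cR)$. If the Taylor series of $g$ divides that of $f$, then $g$ divides $f$ in $\cD_n(\cR)$.
\end{theorem}

As for Krull dimension, we rely on one half of the elementary characterization given in \cite{CL}.

\begin{theorem} \label{Krull}
Let $A$ be a commutative ring of Krull dimension less than $p$, and let $f_1,\dots,f_p \in A$. Then there are integers $m_i \ge 0$ and elements $c_i \in A$ with
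$$
f_1^{m_1} \cdots f_p^{m_p} = \sum_{i=1}^p c_i \, f_1^{m_1} \cdots f_{i-1}^{m_{i-1}} f_i^{m_i+1}.
$$
\end{theorem}

Finally, we recall three results of descriptive set theory. They are due, respectively, to Arsenin and Kunugui \cite[18.18]{Kec}, Kuratowski and Ulam \cite[8.41]{Kec}, and Mycielski \cite{Myc}. The cardinality of the continuum is denoted by $\mathfrak c$.

\begin{theorem} \label{descriptive}
Let $X$ and $Y$ be Polish spaces.
\begin{enumerate}
\item[\rm (a)] If $E \subset X \times Y$ is Borel and all sections $E_x$ are $\sigma$-compact, then the projection of $E$ to $X$ is Borel.
\item[\rm (b)] If $E \subset X \times Y$ is Borel and all sections $E_x$ are meager, then $E$ is meager.
\item[\rm (c)] If $X \ne \emptyset$ has no isolated points and $G_p \subset X^p$ is residual for each $p \in \N$, then there is a dense set $\cF \subset X$ of cardinality $\mathfrak c$ such that, for all $p$, every $p$-tuple of distinct members of $\cF$ lies in $G_p$.
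\end{enumerate}
\end{theorem}

Generic functions have been used before to produce o-minimal structures with few definable functions, see \cite{LeG,JKLS}. The role of hyperbolic polynomials in real division problems was discovered by Childress \cite{Chi}. Both themes will appear below.

\section{Main results}

\quad We begin with the low dimensions, where Theorem \ref{division} quickly gives a positive answer. Compare the planar result of \cite{BK} for Denjoy--Carleman germs.

\begin{theorem} \label{plane}
Let $\cR$ be o-minimal and $n \le 2$. Then $\cA_n(\cR)$ is Noetherian. If $\cR$ is polynomially bounded, so is $\cD_n(\cR)$.
\end{theorem}

\begin{proof}
In one variable, each nonzero germ is a power of the coordinate times a unit (use Theorem \ref{Miller} in the smooth case), so every ideal is principal. Let $A$ be either ring in two variables. Then $A/x_1A$ is the corresponding ring in one variable. By Cohen's theorem \cite[Theorem 3.4]{Mat}, it suffices to show that each prime ideal $\mathfrak p$ of $A$ is finitely generated.

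Choose $g \in \mathfrak p$ generating the image of $\mathfrak p$ in $A/x_1A$. If $x_1 \in \mathfrak p$, then $\mathfrak p = (x_1,g)$. Otherwise $\mathfrak p = gA + x_1 \mathfrak p$, because $\mathfrak p$ is prime. By iteration, each $f \in \mathfrak p$ lies in $gA + x_1^kA$ for all $k$, so it is formally divisible by $g$. In the smooth case, Theorem \ref{division} gives $f \in gA$. In the analytic case we may assume $g \ne 0$; the formal quotient converges, and it is definable because it is the continuous extension of $f/g$. Hence $\mathfrak p = gA$.
\end{proof}

From now on we work in three variables. Put
$$
a(x) = x_2^2+x_3^2, \qquad b(x) = x_2^2-x_1^3, \qquad \gamma(s) = (s^2,s^3,is^3),
$$
and $X := aH + bH$. Every member of $X$ vanishes on $\gamma$. By Cartan's theorem that finitely generated ideals of entire functions are closed, $X$ is a separable Fr\'echet space. Let $I \subset X$ be the ideal generated by $a$ and $b$ in the ring of real polynomials. Fix $p \in \N$, and set $U := I^p$. Then $U$ is the increasing union of the finite dimensional spaces
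$$
U_d := \{aP_1+bP_2 : \ \deg P_1, \deg P_2 \le d\}^p .
$$
In each $U_d$ we take coordinates with respect to a basis with rational coefficients.

\vskip .15cm

All the structures $\R_F$, where $F = (f_1,\dots,f_p) \in X^p$, have the same countable language $\cL$. Formulas and sentences will be in $\cL$, without parameters. Note that, given a formula $\varphi(z)$ and $d \in \N$, the set
$$
\{(u,z) : \ u \in U_d, \ \varphi(z) \hbox{ holds in } \R_{F+u}\}
$$
is defined in $\R_F$ by a formula that does not depend on $F$. We say that $F$ is {\it generic} if, for every sentence $\psi$ true in $\R_F$ and every $d$, the sentence $\psi$ is true in $\R_{F+u}$ for all sufficiently small $u \in U_d$.

\begin{lemma} \label{residual}
The generic tuples form a residual subset of $X^p$.
\end{lemma}

\begin{proof}
For every formula $\varphi(z)$, the set of pairs $(F,z)$ such that $\varphi(z)$ holds in $\R_F$ is Borel. This is clear for atomic formulas, and it is preserved by Boolean operations. It is preserved by an existential quantifier because of Theorem \ref{descriptive}(a), since the relevant sections are finite unions of points and intervals.

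Fix $\psi$ and $d$, and let $E$ be the set of those $F$ that violate the definition for this pair. Membership in $E$ is expressed by a sentence, so $E$ is Borel. For any $F$, the set $\{u \in U_d : F+u \in E\}$ lies in the boundary of the definable set $\{u \in U_d : \psi \hbox{ holds in } \R_{F+u}\}$, hence it is nowhere dense. As $U_d$ has a closed complement in $X^p$, Theorem \ref{descriptive}(b) shows that $E$ is meager. There are only countably many pairs $(\psi,d)$.
\end{proof}

Fix a generic $F$ and an open ball $B \subset [-1,1]^3$ with center $0$ and rational radius. A function $q : B \to \R$ will be called {\it admissible} if it is analytic and defined in $\R_F$ without parameters. By Theorem \ref{Gabrielov}, after introducing new variables for nested terms, we can write
\begin{equation} \label{exist}
z = q(x) \iff \exists\, w_1,\dots,w_r \in \R^3 \ \ \theta(x,z,w_1,\dots,w_r),
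\end{equation}
where $\theta$ has no quantifiers and involves $F$ only through its derivatives of order at most $k$ at the points $w_1,\dots,w_r$. One such formula is fixed for each $q$. For $q = f_i$ we take $\exists\, w \,(w = x \wedge z = f_i(w))$.

Since $F$ is generic, for each $d$ and all small $u \in U_d$ the same formula defines in $\R_{F+u}$ a function $q_u : B \to \R$. In particular, $(f_i)_u$ is the $i$th component of $F+u$. We put $q_u := 0$ for those $u$ for which the formula does not define a function on $B$.

\begin{lemma} \label{analytic}
If $q$ is admissible and $d \in \N$, then $Q(x,u) := q_u(x)$ is analytic on a neighborhood of $B \times \{0\}$ in $B \times U_d$.
\end{lemma}

\begin{proof}
The function $Q$ is definable in $\R_{\rm an}$. Choose $m$ as in Theorem \ref{Tamm}, both for the family $Q(\cdot,u)$ and for $Q$ as a function of all its variables. The sentence ``$q$ is $C^m$ on $B$'' persists, so $q_u$ is analytic on $B$ for small $u$.

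The assertion ``there is $x \in B$ such that $Q$ is not $C^m$ near $(x,u)$'' is also expressed by one sentence about $\R_{F+u}$. Suppose that it holds for $u = 0$, and therefore for all small $u$. By definable choice, there are a nonempty open set $V$ of small $u$ and an analytic definable map $\xi : V \to B$ such that
$$
\widetilde Q(x,u) := Q(x+\xi(u),u)
$$
is analytic at no point $(0,u)$ with $u \in V$.

Each $\widetilde Q(\cdot,u)$ is analytic near $0$. By Baire's theorem, after shrinking $V$, there are $\ve, C > 0$ and a dense set $V' \subset V$ with this property: for $u \in V'$, the function $\widetilde Q(\cdot,u)$ extends from $(-\ve,\ve)^3$ to a holomorphic function bounded by $C$ on the polydisc of radius $\ve$. Choose a point $(x_0,u_0)$ at which $\widetilde Q$ is analytic, with $|x_0| < \ve/8$ and $u_0 \in V$. Near this point,
$$
\widetilde Q(x,u) = \sum_\kappa c_\kappa(u)(x-x_0)^\kappa ,
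$$
where the $c_\kappa$ are holomorphic and satisfy $|c_\kappa| \le C_1^{1+|\kappa|}$ on a fixed complex neighborhood of $u_0$. At the real points of this neighborhood we have $|c_\kappa| \le C(2/\ve)^{|\kappa|}$, by Cauchy's inequalities and the density of $V'$. Apply the two constants theorem on half-discs in the lines $\zeta \mapsto u'+\zeta u''$, with $u',u''$ real and $|u''| = 1$. It yields $|c_\kappa| \le C_2(4/\ve)^{|\kappa|}$ on a smaller complex neighborhood of $u_0$, independent of $\kappa$.

Hence the sum of the series is analytic near $(0,u_0)$. It agrees with $\widetilde Q(\cdot,u)$ on a fixed neighborhood of $x = 0$ for all $u \in V'$ near $u_0$. The set of $u$ near $u_0$ for which this agreement holds is dense and definable in $\R_{\rm an}$, so it has interior points. At these points $\widetilde Q$ is analytic at $(0,u)$, a contradiction.
\end{proof}

Consequently, for $u_1,\dots,u_j \in U$ we can define
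$$
D^jq(u_1,\dots,u_j) := \frac{\partial^j}{\partial t_1 \cdots \partial t_j}\Big|_{t=0} \, q_{t_1u_1+\cdots+t_ju_j}.
$$
This is a symmetric $j$-linear map from $U^j$ to the analytic functions on $B$. To avoid confusion, the members of $I$ and $U$ will be written as polynomials in $y = (y_1,y_2,y_3)$, while $x$ remains the variable in $B$. The next lemma says that, at a given $x$, these differentials see only finitely many {\it real} points.

\begin{lemma} \label{local}
Let $q$ be admissible and $N \in \N$. There is $\delta \in \N$ with the following property. For every $x \in B \cap \Q^3$ and $l \in \{1,2,3\}$, there is a monic polynomial $\pi \in \R[y_l]$ of degree $\delta$, having only real roots, such that
$$
D^jq(\pi u_1,u_2,\dots,u_j)(x) = 0 \qquad (1 \le j \le N; \ u_1,\dots,u_j \in U).
$$
\end{lemma}

\begin{proof}
Since $x$ is rational, some formula selects in $\R_F$ one witness $(w_1,\dots,w_r)$ for (\ref{exist}) at the point $(x,q(x))$. For each $d$ and all small $u \in U_d$, it selects in $\R_{F+u}$ a witness $w(u)$ at $(x,q_u(x))$. The map $w$ is definable, so it is $C^N$ off a nowhere dense set. It follows that $w$ is $C^N$ near $0$. Indeed, otherwise genericity would make it fail to be $C^N$ near every small $u$.

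Let $w_{i,l}(u)$ be the $l$th coordinate of $w_i(u)$, and put
$$
\pi_u(y) := \prod_{i=1}^r \big(y_l - w_{i,l}(u)\big).
$$
Note that $\pi_0$ does not depend on $d$. Given $j \le N$ and $u_1,\dots,u_j \in U$, take $d$ so large that all the tuples below lie in $U_d$. Adding a multiple of $\pi_u^{k+j}u_1$ to $F+u$ does not alter its derivatives of order at most $k$ at the points $w_i(u)$. By (\ref{exist}), a small multiple does not alter $q_u(x)$. Therefore
\begin{equation} \label{kill}
\partial_u Q(x,u)\big[\pi_u^{k+j}u_1\big] = 0 \quad \hbox{for all small } u \in U_d .
\end{equation}

We prove by induction on $j$ that $D^jq(\pi_0^{k+j}u_1,u_2,\dots,u_j)(x) = 0$ for all $u_1,\dots,u_j$. Differentiate (\ref{kill}) at $u = 0$ in the directions $u_2,\dots,u_j$. By the Leibniz rule we obtain the desired expression, plus terms $D^iq(Pu_1,\dots)(x)$ with $1 \le i < j$, where $P$ is a derivative of order $j-i$ of $u \mapsto \pi_u^{k+j}$ at $0$. Such a $P$ is divisible by $\pi_0^{k+i}$, so these terms vanish by the induction hypothesis. Now take $\pi := \pi_0^{k+N}$ and $\delta := r(k+N)$.
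\end{proof}

We turn to the geometric property of the cusp. Let $\cO := \C\{x_1,x_2,x_3\}$. A monic polynomial $\chi \in \cO[t]$ is {\it hyperbolic} if $\chi(x,\cdot)$ has only real roots for all real $x$ near $0$. Two simple facts will be used.
\begin{enumerate}
\item[(H1)] Such a polynomial factors in $\cO[t]$ as $\chi^0\chi^1$, where $\chi^1(0,0) \ne 0$ and $\chi^0$ is a hyperbolic Weierstrass polynomial. This follows from the preparation theorem.
\item[(H2)] If $t^m + c_1t^{m-1} + \cdots + c_m$ is a hyperbolic Weierstrass polynomial, then $c_j$ has order at least $j$ at $0$. Indeed, the sum of the squares of the roots is analytic, nonnegative and zero at $0$, so the roots are $O(|x|)$ for real $x$. Thus the initial form, that is, the lowest homogeneous part in $(x,t)$, is monic of degree $m$ in $t$. Being a limit of rescalings, it has only real roots for every $x \in \R^3$.
\end{enumerate}
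Let $\Gamma$ be the germ at $0$ of the curve $\{(\gamma(s),\gamma(s))\} \subset \C^3_x \times \C^3_y$.

\begin{lemma} \label{cusp}
Let $\chi_1,\chi_2,\chi_3$ be hyperbolic Weierstrass polynomials. Assume that $S \supset \Gamma$ is an irreducible complex analytic germ at $0 \in \C^6$ on which $a(y)$, $b(y)$ and $\chi_l(x,y_l)$ $(l=1,2,3)$ vanish. Then $S = \Gamma$.
\end{lemma}

\begin{proof}
Suppose not, so that $\dim S \ge 2$. The map $\beta(\xi,\eta) = (x,y)$ given by
$$
x = (\xi_1,\ \xi_1\xi_2,\ \xi_1\xi_3), \qquad y = \big(\xi_1(1+\eta_1),\ \xi_1\eta_2,\ \xi_1\eta_3\big)
$$
is biholomorphic from $\{\xi_1 \ne 0\}$ onto $\{x_1 \ne 0\}$. Let $S'$ be the germ at $0$ of the closure of $\beta^{-1}(S) \setminus \{\xi_1 = 0\}$. It contains the curve $(s^2,s,is;\,0,s,is)$, and it is analytic of pure dimension $\dim S$. Hence its tangent cone $Z$ at $0$ is algebraic of the same pure dimension \cite[\S 8]{Chk}, and
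\begin{equation} \label{vector}
(0,1,i;\,0,1,i) \in Z .
\end{equation}

The initial form of a function vanishing on $S'$ vanishes on $Z$. From $a(y) = b(y) = 0$ we get $\eta_2^2+\eta_3^2 = 0$ and $\eta_2^2 = \xi_1(1+\eta_1)^3$ on $S'$. Therefore
\begin{equation} \label{cone}
\eta_2^2+\eta_3^2 = 0 \quad \hbox{and} \quad \xi_1 = 0 \quad \hbox{on } Z.
\end{equation}
Next, let $m_l = \deg \chi_l$. By (H2), $\xi_1^{-m_l}\chi_l(x,y_l)$ is a monic polynomial in $\eta_l$ with coefficients in $\C\{\xi\}$. It is hyperbolic and vanishes on $S'$. Applying (H1) and (H2) to it, we find a homogeneous polynomial $\omega_l(\xi,\eta_l)$ that vanishes on $Z$, is monic in $\eta_l$, and has only real roots when $\xi$ is real.

It follows that the projection $Z \to \C^2$ to the coordinates $(\xi_2,\xi_3)$ is finite, and that all points of $Z$ over $\R^2$ are real. So each irreducible component $Z_0$ of $Z$ has dimension $2$ and projects onto $\C^2$. By (\ref{cone}), $\eta_2 = 0$ at all points of $Z_0$ over $\R^2$. Since $\R^2$ lies in no algebraic curve, $Z_0 \cap \{\eta_2 = 0\}$ has dimension $2$, so it equals $Z_0$. Thus $\eta_2 = 0$ on $Z$, which contradicts (\ref{vector}).
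\end{proof}

Now we can interpolate on the cusp. Let $K$ be the fraction field of $\cO$. By taking germs at $0$ and extending scalars, we regard $D^jq$ as a $K$-multilinear map on $K \otimes_\R U \subset K[y]^p$ with values in $K$. Let ${\bf e}_1,\dots,{\bf e}_p$ be the unit vectors. The following proposition provides a perturbation that does not vanish on $\gamma$, but along which the given germs stay holomorphic up to order $N$.

\begin{proposition} \label{interpolation}
Let $\mathcal Q$ be a finite set of admissible functions containing $f_1$, and let $N \in \N$. There is $v = v(x,y) \in K \otimes_\R I$ such that:
\begin{enumerate}
\item[\rm (a)] $E(x) := v(x,x)$ belongs to $\cO$, and $E \circ \gamma \not\equiv 0$;
\item[\rm (b)] $D^jq(v{\bf e}_{i_1},\dots,v{\bf e}_{i_j}) \in \cO$ for all $q \in \mathcal Q$, $1 \le j \le N$ and $i_1,\dots,i_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
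Let $\mathcal T$ be the family of all maps
$$
T(P) = D^jq(Pu_1,u_2,\dots,u_j) \qquad (q \in \mathcal Q; \ 1 \le j \le N; \ u_1,\dots,u_j \in U).
$$
Each $T$ sends $\C[y]$ to the complex-valued analytic functions on $B$, and induces an $\cO$-linear map $\cO[y] \to \cO$. If $T \in \mathcal T$, then $P \mapsto T(y_lP)$ is in $\mathcal T$ too. So the sets
$$
\ga := \{P \in \cO[y] : \ T(P) = 0 \hbox{ for all } T \in \mathcal T\},
$$
$$
\ga_x := \{P \in \C[y] : \ T(P)(x) = 0 \hbox{ for all } T \in \mathcal T\} \qquad (x \in B \cap \Q^3)
$$
are ideals. The choice $q = f_1$, $j = 1$, $u_1 = a{\bf e}_1$ gives $T(P) = a(x)P(x,x)$. Hence
\begin{equation} \label{diagonal}
P(x,x) = 0 \quad \hbox{for all } P \in \ga .
\end{equation}

First we show that $\ga$ contains a hyperbolic polynomial in each $y_l$. Multiplying together the polynomials that Lemma \ref{local} gives for the members of $\mathcal Q$, we see that $\ga_x$ contains a monic polynomial in $y_l$ with only real roots, of degree independent of $x$. So the codimensions of the ideals $\ga_x$ are bounded, and multiplication by $y_l$ on $\C[y]/\ga_x$ has only real eigenvalues.

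Let $\nu$ be the largest of these codimensions. Choose $T_1,\dots,T_\nu \in \mathcal T$ and $P_1,\dots,P_\nu \in \C[y]$ such that the matrix $G := [T_i(P_j)]$ is invertible at some rational point. By analyticity, the set $B'$ of rational points where $G$ is invertible is dense in $B$. For $x \in B'$, the maximality of $\nu$ shows that $\ga_x$ is the common kernel of the functionals $T_i(\cdot)(x)$, and that the $P_j$ form a basis of $\C[y]/\ga_x$. By the density of $B'$, the ideal $\ga$ is the kernel of
$$
(T_1,\dots,T_\nu) : \cO[y] \longrightarrow \cO^\nu .
$$
As $\cO$ is Noetherian, $\cO[y]/\ga$ is a finitely generated torsion-free $\cO$-module. The $P_j$ form a basis of its tensor product with $K$, and in this basis multiplication by $y_l$ has the matrix $M_l := G^{-1}[T_i(y_lP_j)]$.

Let $\chi_l$ be the characteristic polynomial of $M_l$. Its roots are integral over the integrally closed ring $\cO$, so $\chi_l \in \cO[t]$. By the Cayley--Hamilton theorem, $\chi_l(x,y_l) \in \ga$. For $x \in B'$, the matrix $M_l(x)$ represents multiplication by $y_l$ on $\C[y]/\ga_x$, so its eigenvalues are real. By continuity, $\chi_l$ is hyperbolic.

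\vskip .15cm

Next, consider in $\cO[y]$ the ideals
$$
\mathfrak b := \ga + \big(a(y),b(y)\big), \qquad \mathfrak P := \{P : \ P(\gamma(s),\gamma(s)) \equiv 0\}.
$$
Then $\mathfrak P$ is prime, and it contains $\mathfrak b$ by (\ref{diagonal}). We claim that it is minimal among the primes containing $\mathfrak b$. Let $\mathfrak b \subset \mathfrak Q \subset \mathfrak P$ with $\mathfrak Q$ prime, and factor $\chi_l = \chi_l^0\chi_l^1$ as in (H1). Since $\chi_l^1(x,y_l) \notin \mathfrak P$, we have $\chi_l^0(x,y_l) \in \mathfrak Q$. By Weierstrass division, the quotients of $\cO[y]$ and of $\C\{x,y\}$ by these three Weierstrass polynomials coincide. So $\mathfrak Q$ corresponds to an irreducible germ $S \supset \Gamma$ as in Lemma \ref{cusp}, while $\mathfrak P$ corresponds to $\Gamma$. That lemma gives $\mathfrak Q = \mathfrak P$, as claimed.

\vskip .15cm

The elements $a(x)$ and $b(x)$ of $\mathfrak P$ are therefore nilpotent in the localization of $\cO[y]/\mathfrak b$ at $\mathfrak P$. This means that there are $e \in \cO[y] \setminus \mathfrak P$, $\mu \in \N$ and $v_1,v_2 \in \cO \otimes_\R I$ such that
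$$
e\,a(x)^\mu - v_1 \in \ga, \qquad e\,b(x)^\mu - v_2 \in \ga .
$$
Define $v := ev_1/a(x)^\mu$ and $v' := ev_2/b(x)^\mu$. By (\ref{diagonal}) we have $v(x,x) = e(x,x)^2$, which proves (a). Moreover,
$$
a(x)^\mu b(x)^\mu (v-v') = v_1\big(e\,b(x)^\mu - v_2\big) - v_2\big(e\,a(x)^\mu - v_1\big),
$$
and the right-hand side is a sum of products $Pu$ with $P \in \ga$ and $u \in I$. By the definition of $\ga$ and the symmetry of $D^jq$, we may replace $v$ by $v'$ in (b), one argument at a time, without changing the value. This value thus belongs to $\cO[1/a] \cap \cO[1/b]$. The intersection equals $\cO$, because $a$ and $b$ are coprime in the factorial ring $\cO$.
\end{proof}

The outcome is that no monomial in the generators can be cancelled, even with definable coefficients.

\begin{theorem} \label{monomial}
Let $F = (f_1,\dots,f_p) \in X^p$ be generic. Then, for all integers $m_1,\dots,m_p \ge 0$,
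$$
f_1^{m_1} \cdots f_p^{m_p} \notin \big(a,\ b,\ f_1^{m_1+1},\dots,f_p^{m_p+1}\big)\,\cD_3(\R_F).
$$
\end{theorem}

\begin{proof}
Suppose that
\begin{equation} \label{relation}
\prod_{i=1}^p f_i^{m_i} = \sum_{i=1}^p c_i f_i^{m_i+1} + a\,c_{p+1} + b\,c_{p+2}
\end{equation}
on a ball $B$ as above, with definable $C^\infty$ functions $c_1,\dots,c_{p+2}$. Let the parameters in their definitions vary, and take $m$ from Theorem \ref{Tamm} for the resulting families. The parameters that yield $C^m$ functions on $B$ satisfying (\ref{relation}) form a nonempty set defined without parameters. It contains a point defined without parameters. So we may assume that all the $c_i$ are admissible.

Apply Proposition \ref{interpolation} to $\mathcal Q = \{f_1,\dots,f_p,c_1,\dots,c_{p+2}\}$ and $N = 1+\sum m_i$. Choose $d$ with $v{\bf e}_i \in K \otimes U_d$ for all $i$. Since $F$ is generic, (\ref{relation}) remains true for small $u \in U_d$ when each $q \in \mathcal Q$ is replaced by $q_u$. By Lemma \ref{analytic}, we can expand this identity as a power series in the coordinates of $u$, with coefficients in $\cO$. Substitute in it
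$$
u = t_1v{\bf e}_1 + \cdots + t_pv{\bf e}_p .
$$
We obtain in $K[[t_1,\dots,t_p]]$ an identity
$$
\prod_{i=1}^p (f_i+t_iE)^{m_i} = \sum_{i=1}^p C_i(t)(f_i+t_iE)^{m_i+1} + a\,C_{p+1}(t) + b\,C_{p+2}(t).
$$
By Proposition \ref{interpolation}, the function $E$ and the coefficients of degree at most $N$ of the series $C_i$ belong to $\cO$. So we may discard the terms of degree greater than $N$, and then put $x = \gamma(s)$. The functions $a$, $b$ and $f_i$ become zero. The monomial $t_1^{m_1} \cdots t_p^{m_p}$ now has coefficient $(E \circ \gamma)^{m_1+\cdots+m_p} \ne 0$ on the left, and coefficient $0$ on the right. This is a contradiction.
\end{proof}

We are ready to show that Theorem \ref{plane} fails in every dimension $n \ge 3$. Recall that the structures below are polynomially bounded and o-minimal, and that their smooth germs are analytic.

\begin{theorem} \label{final}
\begin{enumerate}
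\item[\rm (a)] For every $f$ in a residual subset of $X$ and every $n \ge 3$, the ring $\cD_n(\R_f) = \cA_n(\R_f)$ is not Noetherian.
\item[\rm (b)] There is a dense set $\cF \subset X$ of cardinality $\mathfrak c$ such that, for every $n \ge 3$, the ring $\cD_n(\R_\cF) = \cA_n(\R_\cF)$ has infinite Krull dimension and contains a strictly increasing sequence of radical ideals.
\item[\rm (c)] The same set $\cF$ freely generates a dense subalgebra of $X$. For no nonzero member $f$ of this algebra does equation {\rm (\ref{main})} have a solution $q_1,q_2 \in \cD_3(\R_\cF)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Restriction to $\R^3 \times \{0\}$ maps $\cD_n$ onto $\cD_3$, so it is enough to consider $n = 3$.

\vskip .15cm

(a) By Lemma \ref{residual}, we may take $f = ah_1+bh_2$ generic, with $h_1,h_2 \in H$. Let $\mathfrak m$ be the maximal ideal of $\cD_3(\R_f)$. A definable analytic germ of order at least $k$ lies in $\mathfrak m^k$, as one sees by taking divided differences repeatedly. Replacing $h_1$ and $h_2$ by their Taylor polynomials, we get $f \in (a,b) + \mathfrak m^k$ for every $k$. If the ring were Noetherian, Krull's intersection theorem would give $f \in (a,b)$. This contradicts Theorem \ref{monomial} with $p = m_1 = 1$.

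\vskip .15cm

(b) By Lemma \ref{residual} and Theorem \ref{descriptive}(c), there is a dense set $\cF \subset X$ of cardinality $\mathfrak c$ such that every finite tuple of distinct members of $\cF$ is generic. Put $A := \cD_3(\R_\cF)$. For distinct $f_1,\dots,f_p \in \cF$ and all $m_i \ge 0$ we have
\begin{equation} \label{independent}
f_1^{m_1} \cdots f_p^{m_p} \notin \big(a,\ b,\ f_1^{m_1+1},\dots,f_p^{m_p+1}\big)A .
\end{equation}
Indeed, the coefficients of a relation would be defined from finitely many members of $\cF$. We could add these to the tuple, with exponent $0$, and contradict Theorem \ref{monomial}.

By (\ref{independent}) and Theorem \ref{Krull}, the Krull dimension of $A$ is at least $p$ for every $p$. Now take distinct $f_1,f_2,\dots$ in $\cF$. With exponents $(0,\dots,0,m)$, (\ref{independent}) shows that no power of $f_{p+1}$ lies in $(a,b,f_1,\dots,f_p)A$. So the radicals of these ideals increase strictly with $p$.

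\vskip .15cm

(c) The algebra generated by $\cF$ is contained in $X$ and is dense in it. Let $P$ be a nonzero real polynomial in $p$ variables without constant term, and let $f_1,\dots,f_p \in \cF$ be distinct. Let $(m_1,\dots,m_p)$ be the lexicographically least exponent occurring in $P$. Any other exponent $(j_1,\dots,j_p)$ of $P$ has $j_i \ge m_i+1$ for some $i$. Hence (\ref{independent}) gives $P(f_1,\dots,f_p) \notin (a,b)A$. In particular $P(f_1,\dots,f_p) \ne 0$, and both assertions follow.
\end{proof}

\begin{remark}
{\rm For each $f \in X$ and each finite $m$, equation (\ref{main}) has a $C^m$ solution near $0$ that is definable in $\R_f$. Indeed, write $f = aP_1+bP_2+\rho$ with $P_1,P_2$ polynomials and $\rho$ of high order at $0$, and take
$$
q_1 = P_1 + \frac{a\rho}{a^2+b^2}, \qquad q_2 = P_2 + \frac{b\rho}{a^2+b^2};
$$
note that $a^2+b^2 \ge c|x|^6$ for some $c>0$ and all small real $x$. The equation also has an entire solution. Yet for generic $f$ it has no definable $C^\infty$ solution. Thus Artin approximation fails for definable smooth germs. In particular, \cite[Theorem 1.1]{BBB}, which deals with one equation in one unknown, does not extend to one linear equation in two unknowns.}
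\end{remark}

\begin{remark}
{\rm Property (\ref{independent}) passes to every subring of $\cD_3(\R_\cF)$ that contains $\cF$ and the polynomials. For instance, the ring of all analytic functions on the open unit ball of $\R^3$ that are definable in $\R_\cF$ is not Noetherian and has infinite Krull dimension.}
\end{remark}

Our examples come from a category argument, and they leave the classical structures untouched.

\vskip .15cm

\noindent {\bf Question.} Let $\cR$ be the real field with the exponential function restricted to $[0,1]$. Is $\cA_n(\cR)$ Noetherian for every $n$?

\end{document}
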